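\documentclass[twocolumn,10pt]{article}
\usepackage[margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sop}{\mathbf{S}}
\newcommand{\Jcl}{\mathcal{J}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cov}{\operatorname{cov}}

\title{Risk-averse model predictive control\\ with the shortest possible horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Risk-averse model predictive control (MPC) of constrained nonlinear Markovian
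switching systems is known to be stabilizing when the terminal cost is a control
Lyapunov function. We remove this requirement and determine the horizon that is
needed in its place. Suppose that the risk of the predicted cost can be kept
below $\gamma$ times the current state cost. The usual scheme then needs a
horizon $N$ of order $\gamma\ln\gamma$, and we find the exact threshold. If each
scenario may end its prediction early, $N+1>\gamma$ suffices for every coherent
risk measure. The closed loop then contracts at the rate $\beta$ given by
$1+\beta+\dots+\beta^N=\gamma$, and its cost is at most $1/(1-\beta^{N+1})$ times
the optimal one. No controller that looks $N$ steps ahead can improve the
threshold, the rate or the cost ratio. All three are attained without integer
variables.
\end{abstract}

\section{Introduction}
\subsection{Background and Contributions}

A risk-averse predictive controller minimizes a nested coherent risk measure of
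the predicted cost. Since the expectation and the maximum are both coherent, one
stability theorem for such controllers serves stochastic, distributionally robust
and min-max MPC alike. Sopasakis, Herceg, Bemporad and Patrinos~\cite{SHBP}
proved such a theorem for constrained nonlinear Markovian switching systems. Its
key hypothesis is $\T F\le F$, where $F$ is the terminal cost and $\T$ is the
dynamic programming (DP) operator. Thus $F$ has to be a control Lyapunov function
on an invariant terminal set. Hypotheses of the same type are used for linear
systems in~\cite{Singh} and for learned ambiguity sets in~\cite{SP}.

For deterministic systems this hypothesis can be traded for a longer
horizon~\cite{Grimm,GR}; see~\cite{Lorenzen} for a risk-neutral stochastic
version. The relevant quantity is a bound $\gamma$ on the ratio of the optimal
cost to the current state cost. Gr\"une~\cite{Gruene} and Gr\"une, Pannek,
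Seehafer and Worthmann~\cite{GPSW} obtained tight estimates. The stabilizing
horizon grows like $\gamma\ln\gamma$, or like $2\gamma\ln2$ if half of each
optimal sequence is applied in open loop. K\"ohler, Zeilinger and
Gr\"une~\cite{KZG} extended the analysis to approximate Lyapunov terminal costs,
and a weighted tail was recently used to enlarge the region of
attraction~\cite{Perez}. These results concern particular schemes. They leave
open how short the horizon of \emph{any} scheme can be. The question is pressing
in risk-averse MPC, where the size of the problem is exponential in the horizon.

Another line of work makes the horizon a decision variable~\cite{MM}, or asks for
a decrease only after several steps~\cite{LS,Alamir,Polver,Fuernsinn}. For a
deterministic system with $\gamma<N+1$, averaging shows that some predicted state
is cheaper than the current one, which is the kind of contraction that these
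schemes exploit. Averaging over time fails for risk measures. A sum of costs may
have small risk although every one of its terms has large risk
(Section~\ref{sec:example}).

In this paper we extend the stability theorem of~\cite{SHBP} in two steps.
First, we keep the controller and replace $\T F\le F$ by an approximate
inequality, with a horizon condition that cannot be weakened
(Theorem~\ref{thm:fixed}). This carries the deterministic bounds
of~\cite{GPSW,KZG} over to coherent risk measures and hard terminal constraints.
Second, we allow each scenario to stop early. When $\T F\le F$, this controller
is the one of~\cite{SHBP}. Our main result, Theorem~\ref{thm:main}, shows that it
is stabilizing for $N+1>\gamma$, with a multiple of the state cost as terminal
cost and a terminal set that need not be invariant. Theorem~\ref{thm:lower} shows
that its horizon, decay rate and cost ratio are optimal among all controllers
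with the same lookahead. To our knowledge, the optimal rate, the optimal ratio
and the lower bound are new even for deterministic systems. Lastly, we implement
the controller with a fixed-horizon problem and one backward pass over the
scenario tree.

\subsection{Notation}
Let $\NN=\{1,\dots,n\}$ and $[a]_+=\max\{a,0\}$. The norm is Euclidean. Cost
functions take values in $[0,\infty]$, and $0\cdot\infty=0$. We write $\dom V$
for the set where $V$ is finite, and $\delta_X$ for the function that is $0$ on
$X$ and $\infty$ elsewhere. Inequalities between functions hold pointwise, and
lsc stands for lower semicontinuous.

\section{Risk-averse optimal control}
\subsection{Markovian switching systems and Markov risk measures}

The setting is that of~\cite{SHBP}. The system is
\begin{equation}\label{eq:sys}
x_{k+1}=f(x_k,u_k,i_k),\qquad (x_k,u_k)\in Y_{i_k},
\end{equation}
where $(i_k)$ is a Markov chain on $\NN$ and $(x_k,i_k)$ is measured at time $k$.
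Each $f(\cdot,\cdot,i)$ is continuous and vanishes at the origin.

Each mode $i$ has a compact convex set $\A_i$ of probability vectors, which
contains the $i$-th row of the transition matrix. It defines the Markov risk
measure~\cite{Rusz}
\[
\rho_i[Z_j;j]=\sup_{\mu\in\A_i}\sum_{j\in\NN}\mu_jZ_j .
\]
Let $\cov(i)$ be the set of modes to which some $\mu\in\A_i$ gives positive
probability. The map $\rho_i$ is monotone and subadditive, and
\begin{equation}\label{eq:affine}
\rho_i[a+bZ_j;j]=a+b\,\rho_i[Z_j;j]\qquad(a,b\ge0).
\end{equation}
It is finite exactly when $Z_j<\infty$ for all $j\in\cov(i)$. A mode path is
\emph{admissible} if $i_{t+1}\in\cov(i_t)$ for all $t$, and only such paths are
considered. For a function $\psi$ of $(i_0,\dots,i_k)$, the nested risk is
\[
\bar\rho_k[\psi]=\rho_{i_0}\bigl[\cdots\rho_{i_{k-1}}[\psi;i_k]\cdots;i_1\bigr],
\qquad \bar\rho_0[\psi]=\psi .
\]
It dominates the expectation $\E[\psi]$ under the Markov chain.

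\subsection{Dynamic programming}

The following assumption is in force throughout.

\begin{assum}\label{as:standing}
The stage cost $\ell(\cdot,\cdot,i)$ has domain $Y_i$, is lsc, and is level
bounded in $u$ locally uniformly in $x$. The terminal cost $F(\cdot,i)$ is lsc.
Both vanish at the origin. There are a continuous \emph{state cost} $\sigma$ and
constants $c,d>0$ with
\[
c\|x\|^2\le\sigma(x,i)\le d\|x\|^2,\qquad \sigma(x,i)\le\ell(x,u,i).
\]
\end{assum}

The hypotheses of~\cite{SHBP} correspond to $\sigma=c\|x\|^2$. Define
\[
(\T V)(x,i)=\inf_u\bigl\{\ell(x,u,i)+\rho_i[V(f(x,u,i),j);j]\bigr\},
\]
and let $(\Sop V)(x,i)$ be the set of minimizers. The operator $\T$ is monotone.
If $V$ is lsc and vanishes at the origin, the expression in braces is proper, lsc
and level bounded in $u$ locally uniformly in $x$. For such functions the infimum
over $u$ is lsc in $x$ and is attained wherever it is
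finite~\cite[Thm.~1.17]{RW}. All minimizers used below therefore exist.

The \emph{fixed-horizon controller} of~\cite{SHBP} is any selection
$\kappa_N\in\Sop V_{N-1}$, where $V_k=\T^kF$.

The risk of the total cost of a causal policy is
\[
\Jcl=\sup_k\,\bar\rho_k\Bigl[\sum_{t=0}^k\ell_t\Bigr],
\qquad \ell_t=\ell(x_t,u_t,i_t),
\]
and $V_\infty(x_0,i_0)$ is its infimum over all such policies. We also write
$\sigma_t=\sigma(x_t,i_t)$.

\subsection{Plans and stopping}

We now allow the prediction to end, at the price $F$, at any node of the scenario
tree other than the root. The DP recursion becomes
\begin{equation}\label{eq:stopdp}
W_0=F,\quad U_k=\T W_{k-1},\quad W_k=\min\{F,U_k\},
\end{equation}
as in optimal stopping with multiple priors~\cite{Riedel}. The \emph{stopping
controller} is any selection $\kappa^{\mathrm s}_N\in\Sop W_{N-1}$. Since
$W_1\le W_0$ and $\T$ is monotone, $W_k$ and $U_k$ are nonincreasing in $k$. If
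$\T F\le F$, then $W_k=U_k=V_k$ for $k\ge1$, and the two controllers coincide.

The nodes of the $K$-stage scenario tree at $(x,i)$ are the admissible paths
$\nu=(i_0,\dots,i_k)$ with $i_0=i$ and $k\le K$. The children of $\nu$ are
written $\nu j$. A \emph{plan} $\pi$ assigns an input to every non-leaf node.
This determines a state and a mode $i^\nu$ at each node, and hence values
$\ell^\nu$, $\sigma^\nu$ and $F^\nu$. At the leaves put $J^\nu=\sigma^\nu$ and
$w^\nu=F^\nu$. At the other nodes put
\begin{equation}\label{eq:pass}
\begin{aligned}
J^\nu&=\ell^\nu+\rho_{i^\nu}[J^{\nu j};j],\\
s^\nu&=\ell^\nu+\rho_{i^\nu}[w^{\nu j};j],\qquad w^\nu=\min\{F^\nu,s^\nu\}.
\end{aligned}
\end{equation}
Let $J(\pi)$ and $s(\pi)$ be the values at the root. Then
$J(\pi)=\bar\rho_K[\sum_{t<K}\ell_t+\sigma_K]$ is the ordinary risk of the plan,
and $s(\pi)$ is its risk under optimal stopping. Backward induction gives
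$w^\nu\ge W_{K-k}$ at stage $k$, so
\begin{equation}\label{eq:UleS}
U_N(x,i)\le U_K(x,i)\le s(\pi)\qquad(1\le K\le N).
\end{equation}

\section{Risk-averse stability}

We use the stability notion of~\cite{Singh,SHBP}.

\begin{defn}
A set $Z$ of state-mode pairs is \emph{uniformly invariant} (UI) under a control
law $\kappa$ if, for all $(x,i)\in Z$ and $u=\kappa(x,i)$, we have $(x,u)\in Y_i$
and $(f(x,u,i),j)\in Z$ for all $j\in\cov(i)$. The origin is \emph{risk-square
exponentially stable} (RSES) over a UI set $Z$, with rate $r\in[0,1)$, if there
is a $\lambda$ such that
\begin{equation}\label{eq:rses}
\bar\rho_k\bigl[\|x_k\|^2\bigr]\le\lambda r^k\|x_0\|^2
\end{equation}
for all $k$ and all $(x_0,i_0)\in Z$.
\end{defn}

The next lemma is the Lyapunov lemma of~\cite[Sec.~3]{SHBP}, restated with
explicit constants and for controllers that may have memory.

\begin{lem}[RSES conditions]\label{lem:lyap}
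Let $\alpha\in(0,1]$, and let $L_k\in[0,\infty)$ be functions of
$(i_0,\dots,i_k)$ such that, along the closed loop,
\begin{equation}\label{eq:decrease}
\alpha\ell_k+\rho_{i_k}[L_{k+1};i_{k+1}]\le L_k .
\end{equation}
Then $\Jcl\le L_0/\alpha$. If also $\sigma_k\le L_k\le\Gamma\sigma_k$ for some
$\Gamma\ge1$ and all $k$, then
\[
\bar\rho_k[\sigma_k]\le\bar\rho_k[L_k]\le\Gamma(1-\alpha/\Gamma)^k\sigma_0 ,
\]
so \eqref{eq:rses} holds with $r=1-\alpha/\Gamma$ and $\lambda=\Gamma d/c$.
\end{lem}

All proofs that are not given in the text are in the appendix.

\section{Risk-averse MPC}
\subsection{Stability with a fixed horizon}

\begin{thm}[RSES of fixed-horizon MPC]\label{thm:fixed}
Let $N\ge1$, $\theta\in[0,1]$, $\gamma_2,\dots,\gamma_N\in[1,\infty]$ and
$\Gamma\ge1$. Suppose that
\begin{enumerate}[label=(\roman*),nosep]
\item $\T F<\infty$ and $(1-\theta)\T F\le F$ on $\dom F$;
\item $V_k\le\gamma_k\sigma$ on $\dom V_k$ for each $k\in\{2,\dots,N\}$ with
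$\gamma_k<\infty$;
\item $Z$ is UI under $\kappa_N$, and $V_N\le\Gamma\sigma$ on $Z$.
\end{enumerate}
Put $\theta_N=\theta\prod_{k=2}^N(1-1/\gamma_k)$. If
\begin{equation}\label{eq:fixedcond}
\Gamma\theta_N<1,
\end{equation}
then the origin is RSES over $Z$ with rate $1-\alpha/\Gamma$, and
$\Jcl\le V_N/\alpha$ on $Z$, where $\alpha=(1-\Gamma\theta_N)/(1-\theta_N)$.
\end{thm}

The theorem of~\cite[Sec.~4.1]{SHBP} is the case $\theta=0$, $\gamma_k=\infty$.
That theorem assumes $\T F\le F$, a bound $F\le d'\|x\|^2$ on a domain that
contains a ball $\{\|x\|\le\epsilon\}$, and a bound $V_N\le C$ on the UI set $Z$,
which is taken to be compact. Since $V_N\le F$, these assumptions give
\begin{equation}\label{eq:compact}
V_N\le\max\{d',C/\epsilon^2\}\,\|x\|^2\quad\text{on }Z,
\end{equation}
which is (iii), and \eqref{eq:fixedcond} holds trivially.

When $\gamma_k=\Gamma=\gamma$, condition \eqref{eq:fixedcond} reads
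$\theta\gamma q^{N-1}<1$, where
\[
q=1-1/\gamma .
\]
For $F=\sigma$ and $\T F\le\gamma\sigma$ we may take $\theta=q$. The condition is
then $\gamma q^N<1$, that is, $N$ must exceed approximately $\gamma\ln\gamma$.
The following result, in the spirit of the counterexample in~\cite{Gruene}, shows
that neither a better proof nor a larger terminal weight can help.

\begin{prop}[Sharpness]\label{prop:sharp}
For all $\gamma>1$ and $N\ge1$ there is a single-mode system with
$\T^k\sigma\le\gamma\sigma$ for all $k$ for which the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\theta\in[0,1]$ and $\theta\gamma q^{N-1}\ge1$, there is a quadratic
$F$ satisfying (i)--(iii) on the whole space, with $\gamma_k=\Gamma=\gamma$, for
which some $\kappa_N$ has a nonzero closed-loop equilibrium.
\item If $\gamma q^N\ge1$, then for every $F=\omega\sigma$ with $\omega\ge1$,
some $\kappa_N$ has a nonzero closed-loop equilibrium.
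\end{enumerate}
\end{prop}

\subsection{Stability with stopping}

For the stopping controller, the condition $\T F\le F$ is replaced by
\begin{equation}\label{eq:H}
U_N\le F .
\end{equation}
This is weaker, because $U_N\le U_1=\T F$.

\begin{prop}\label{prop:stop}
If \eqref{eq:H} holds, then $\dom U_N$ contains $\dom F$, it is UI under
$\kappa^{\mathrm s}_N$, and $\Jcl\le U_N$ on it. The origin is RSES, with rate
$1-1/\Gamma$, over every UI set on which $U_N\le\Gamma\sigma$ for some
$\Gamma\ge1$.
\end{prop}

\begin{proof}
By \eqref{eq:H}, $U_N=W_N\le W_{N-1}$. For $(x,i)\in\dom U_N$ and
$u=\kappa^{\mathrm s}_N(x,i)$ it follows that
\[
\ell(x,u,i)+\rho_i[U_N(f(x,u,i),j);j]\le U_N(x,i).
\]
The left side is thus finite, which gives invariance. Now apply
Lemma~\ref{lem:lyap} with $\alpha=1$ and $L_k=U_N(x_k,i_k)\ge\ell_k\ge\sigma_k$.
\end{proof}

The argument leading to \eqref{eq:compact} applies to $U_N$ as well, so this
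proposition also contains the theorem of~\cite{SHBP}. Its proof is the standard
one. The real question is when \eqref{eq:H} holds for a terminal cost that is
known in advance.

\subsection{Design of the terminal cost}

Let $X^f$ be a closed set of state-mode pairs that contains every $(0,i)$. For
$\beta\in(0,1)$ we take
\begin{equation}\label{eq:F}
F=\omega\sigma+\delta_{X^f},\qquad \omega=\frac1{1-\beta}.
\end{equation}
We say that a plan \emph{returns $M$ times} if every path from the root to a leaf
has at least $M$ nodes in $X^f$, not counting the root. We say that $\ell$
\emph{confines the state to $X^f$} if $\ell(x,u,i)=\infty$ whenever
$(x,i)\notin X^f$. This covers systems without state constraints, where $X^f$ is
the whole space, and systems whose state constraint set is $X^f$.

The following inequality replaces averaging over time.

\begin{lem}[Stopping inequality]\label{lem:key}
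Let $F$ be given by \eqref{eq:F}. Let $\pi$ be a plan at $(x,i)\in X^f$ that
returns $M\ge1$ times and has $J(\pi)<\infty$. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $(1-\beta^{M+1})\min\{F(x,i),s(\pi)\}\le J(\pi)$;
\item if $J(\pi)\le(1+\beta+\dots+\beta^M)\,\sigma(x,i)$, then
$s(\pi)\le F(x,i)$.
\end{enumerate}
\end{lem}

\begin{thm}[RSES of MPC with stopping]\label{thm:main}
Suppose that at every $(x,i)\in X^f$ there is a plan with at most $N$ stages that
returns $M$ times and satisfies $J(\pi)\le\gamma\sigma(x,i)$, where
\begin{equation}\label{eq:maincond}
1<\gamma<M+1 .
\end{equation}
Let $\beta\in(0,1)$ satisfy $1+\beta+\dots+\beta^M\ge\gamma$, and let $F$ be
given by \eqref{eq:F}. Then \eqref{eq:H} holds, and so do the conclusions of
Proposition~\ref{prop:stop}.

If moreover $\ell$ confines the state to $X^f$, then the origin is RSES under
$\kappa^{\mathrm s}_N$ over all of $X^f$, and for $(x_0,i_0)\in X^f$,
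\begin{equation}\label{eq:bounds}
\bar\rho_k[\sigma_k]\le\frac{\beta^k}{1-\beta}\,\sigma_0,\qquad
\Jcl\le\frac{V_\infty(x_0,i_0)}{1-\beta^{N+1}} .
\end{equation}
\end{thm}

If the plans have $N$ stages and stay in $X^f$, then $M=N$ and the condition is
$\gamma<N+1$. Since $(N+1)\sigma$ is the state cost of standing still, it is
enough that some plan beats standing still by a fixed factor.

The set $X^f$ need not be invariant. For example, suppose that from every initial
state in a ball centered at the origin some feedback achieves
$\|x_k\|\le Cr^k\|x_0\|$ and $\ell_k\le C'\|x_k\|^2$ on all admissible paths,
with $r<1$. Choose $m\ge1$ with $Cr^m\le1$. Then Theorem~\ref{thm:main} applies
to that ball, with $M=N-m+1$ and any $\gamma>C'C^2/(c(1-r^2))$, as soon as $N$ is
large enough for \eqref{eq:maincond}.

The hypothesis of Theorem~\ref{thm:main} is also necessary, in the following
sense.

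\begin{cor}\label{cor:iff}
Let $\ell$ confine the state to $X^f$. The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item There are $\lambda$ and $r\in[0,1)$ such that, from every pair in $X^f$,
some causal policy achieves $\bar\rho_k[\ell_k]\le\lambda r^k\sigma_0$ for all
$k$.
\item The hypothesis of Theorem~\ref{thm:main} holds for some $N$, $M$ and
$\gamma$.
\item Condition \eqref{eq:H} holds for some $N$ and some $F$ of the form
\eqref{eq:F}.
\end{enumerate}
\end{cor}

\subsection{Limits of finite lookahead}

We now compare the stopping controller with all other controllers that use the
same amount of prediction.

\begin{defn}
A controller has \emph{lookahead $N$} if its feasible input $u_t$ depends on the
dynamics only through the values $f(x,u,i)$ for which $(x,u)\in Y_i$ and $(x,i)$
is reachable, in at most $N-1$ feasible steps, from one of
$(x_0,i_0),\dots,(x_t,i_t)$. It may depend arbitrarily on the past trajectory and
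on all other problem data.
\end{defn}

This includes MPC with any stage weights, any terminal cost chosen independently
of $f$, adaptive horizons up to $N$, and multi-step or flexible-step updates. It
excludes terminal costs computed from global knowledge of $f$.

Fix the Markov chain, the risk measures and a nondecreasing sequence
$(\gamma_k)_{k\ge1}$ in $(1,\infty)$. Let $\mathcal C$ be the class of problems
in which $\ell$ confines the state to $X^f$ and
\[
\T^k(\sigma+\delta_{X^f})\le\gamma_k\sigma\quad\text{on }X^f,
\text{ for all }k\ge1 .
\]
Let $\beta_k$ be the positive root of $1+\beta_k+\dots+\beta_k^k=\gamma_k$, and
put
\begin{equation}\label{eq:beta}
\beta=\min\{\beta_1,\dots,\beta_N\}.
\end{equation}
Thus $\beta<1$ if and only if $\gamma_k<k+1$ for some $k\le N$.

\begin{thm}[Optimality]\label{thm:lower}
Let $\beta$ be given by \eqref{eq:beta}.
\begin{enumerate}[label=(\alph*),nosep]
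\item If $\beta<1$, the stopping controller with terminal cost \eqref{eq:F} has
lookahead $N$ and achieves \eqref{eq:bounds} on every problem in $\mathcal C$.
\item Put $h_t=\beta^t$ if $\beta\ne1$, and $h_t=1/(t+1)$ if $\beta=1$. For every
controller with lookahead $N$ and every $\varepsilon\in(0,1)$, there are a
problem in $\mathcal C$ and an initial state with $\|x_0\|=1$ such that
\[
\E\|x_t\|^2\ge(1-\varepsilon)^th_t\ \text{ for all }t,\quad
V_\infty(x_0,i_0)\le\sum_{t=0}^N\beta^t .
\]
The problem has $x\in\R^2$, no state constraints and $\ell=\sigma=\|x\|^2$ on the
feasible set. If there is only one mode, we may take $\varepsilon=0$.
\end{enumerate}
\end{thm}

In (b), $\Jcl\ge\sum_t(1-\varepsilon)^th_t$. Letting $\varepsilon\to0$, we obtain
the following description of what lookahead $N$ can guarantee on $\mathcal C$.
If $\beta<1$, the best RSES rate is exactly $\beta$, and the best bound on
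$\Jcl/V_\infty$ is exactly $1/(1-\beta^{N+1})$. If $\beta=1$, no rate below one
and no finite ratio can be guaranteed. If $\beta>1$, every controller diverges in
mean square on some problem. The shortest usable horizon is therefore
\[
\min\{N\ge1:\ \gamma_N<N+1\},
\]
which equals $\lfloor\gamma\rfloor$ when $\gamma_k\equiv\gamma$. Given
$(\gamma_k)$, none of these quantities depends on the risk measure.

\section{A formulation without integer variables}\label{sec:comp}

Evaluating $U_N$ involves a binary stopping decision at every node. However,
Lemma~\ref{lem:key} applies to any plan with small $J(\pi)$, so the inputs can be
optimized first and the stopping rule afterwards. At $(x,i)\in X^f$, consider
\begin{equation}\label{eq:ocp}
\begin{aligned}
&\text{minimize }J(\pi)\text{ over $N$-stage plans}\\
&\text{whose last $M$ stages lie in }X^f .
\end{aligned}
\end{equation}
This is an ordinary fixed-horizon risk-averse problem, to which the reformulation
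in~\cite[Sec.~5]{SHBP} applies. For Markov jump linear systems with convex
quadratic costs, polyhedral or ellipsoidal sets and polytopic $\A_i$, it is a
convex quadratically constrained quadratic program.

At time $k$, the controller proceeds as follows.
\begin{enumerate}[nosep]
\item If $(x_k,i_k)\in X^f$, take a solution of \eqref{eq:ocp} as a candidate.
\item If $k\ge1$ and $\pi_{k-1}$ has at least two stages, take its subplan at the
node just reached as a candidate.
\item Evaluate $s$ on the candidates by \eqref{eq:pass}. Let $\pi_k$ be one with
the smallest value, and apply its first input.
\end{enumerate}
Keeping the previous plan as a fallback is an idea from suboptimal
MPC~\cite{SMR}; see also~\cite{PW}. The only extra work is one evaluation of
$\rho_i$ per node of the new plan.

\begin{prop}\label{prop:alg}
Suppose that the optimal value of \eqref{eq:ocp} is at most $\gamma\sigma$ on
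$X^f$, where $1<\gamma<M+1\le N+1$. Choose $\beta$ and $F$ as in
Theorem~\ref{thm:main}, and let $(x_0,i_0)\in X^f$. Then a candidate always
exists, the constraints are met, and $\Jcl\le\omega\sigma_0$. Moreover:
\begin{enumerate}[label=(\alph*),nosep]
\item if $\ell$ confines the state to $X^f$ and $M=N$, then \eqref{eq:bounds}
holds;
\item if $X^f$ is bounded and contains a ball around the origin in every mode,
then \eqref{eq:rses} holds with $\lambda$ and $r<1$ independent of $(x_0,i_0)$.
\end{enumerate}
\end{prop}

Part (b) uses neither an invariant set nor local boundedness of a value function.

\section{Illustrative examples}\label{sec:example}

Table~\ref{tab} evaluates the guarantees for $\gamma_k\equiv10$ when $\ell$
confines the state to $X^f$. The fixed-horizon controller with
$F=\sigma+\delta_{X^f}$ needs $N=22$. By Proposition~\ref{prop:sharp}, no larger
terminal weight shortens this. With stopping, $N=10$ suffices. For three fully
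connected modes, this divides the number of scenarios by $3^{12}$.

\begin{table}[ht]
\centering
\caption{Guaranteed rate and cost ratio for $\gamma=10$, from
Theorems~\ref{thm:fixed} and~\ref{thm:main}.}\label{tab}
\smallskip
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{fixed horizon} & \multicolumn{2}{c}{stopping}\\
$N$ & rate & $\Jcl/V_\infty$ & rate & $\Jcl/V_\infty$\\ \hline
10 & none & none & 0.981 & 5.2\\
22 & 0.998 & 59 & 0.912 & 1.14\\
30 & 0.940 & 1.66 & 0.904 & 1.05
\end{tabular}
\end{table}

The second example shows why the stopping time has to depend on the scenario.
Take two independent, equally likely modes and the average value-at-risk at level
$1/2$, so that $\rho_i[Z_j;j]=\max\{Z_1,Z_2\}$. Let $x$ be scalar, let $u=0$ be
the only input, and put $\ell=\sigma$ with
\begin{align*}
f(x,0,1)&=\sqrt q\,x, & \sigma(x,1)&=x^2,\\
f(x,0,2)&=0, & \sigma(x,2)&=\gamma x^2 .
\end{align*}
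Then $(\T^k\sigma)(x,i)=\gamma x^2\le\gamma\sigma(x,i)$ for all $k\ge1$. Yet,
starting in mode~$1$, the single terms have risk
$\bar\rho_k[\sigma_k]=\gamma q^k\sigma_0$ for $k\ge1$. For every $\omega\ge0$,
the finite-step condition $\T^k(\omega\sigma)\le\omega\sigma$ therefore fails at
$(x,1)$, $x\neq0$, as long as $\gamma q^k\ge1$. A variable horizon common to all
scenarios thus certifies nothing before $k\approx\gamma\ln\gamma$. In contrast,
for $F=\gamma\sigma$ we have $W_1(x,i)\le\gamma x^2$ in both modes. Hence
$U_2\le\gamma x^2\le F$, and \eqref{eq:H} holds with $N=2$.

\section{Conclusions}

Risk-averse MPC does not need a Lyapunov terminal cost. With a fixed horizon, the
price of dropping it is a horizon of order $\gamma\ln\gamma$. With
scenario-dependent stopping the price is $\lfloor\gamma\rfloor$, and the
resulting controller is minimax optimal in horizon, rate and cost.

The lower bounds concern the nonlinear class $\mathcal C$, and shorter horizons
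may suffice for linear dynamics with convex costs. We have not shown that
\eqref{eq:maincond} is optimal when plans leave $X^f$, and we have not treated
semidefinite stage costs.

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{Alamir} M.~Alamir. Contraction-based nonlinear model predictive control
formulation without stability-related terminal constraints. \emph{Automatica},
75:288--292, 2017.

\bibitem{BE} A.~Borodin and R.~El-Yaniv. \emph{Online Computation and Competitive
Analysis}. Cambridge University Press, 1998.

\bibitem{Fuernsinn} A.~F\"urnsinn, C.~Ebenbauer and B.~Gharesifard. Flexible-step
model predictive control based on generalized Lyapunov functions.
arXiv:2211.02780.

\bibitem{Grimm} G.~Grimm, M.~J. Messina, S.~E. Tuna and A.~R. Teel. Model
predictive control: for want of a local control Lyapunov function, all is not
lost. \emph{IEEE Trans. Autom. Control}, 50(5):546--558, 2005.

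\bibitem{Gruene} L.~Gr\"une. Analysis and design of unconstrained nonlinear MPC
schemes for finite and infinite dimensional systems. \emph{SIAM J. Control
Optim.}, 48(2):1206--1228, 2009.

\bibitem{GPSW} L.~Gr\"une, J.~Pannek, M.~Seehafer and K.~Worthmann. Analysis of
unconstrained nonlinear MPC schemes with time varying control horizon. \emph{SIAM
J. Control Optim.}, 48(8):4938--4962, 2010.

\bibitem{GR} L.~Gr\"une and A.~Rantzer. On the infinite horizon performance of
receding horizon controllers. \emph{IEEE Trans. Autom. Control},
53(9):2100--2111, 2008.

\bibitem{KZG} J.~K\"ohler, M.~N. Zeilinger and L.~Gr\"une. Stability and
performance analysis of NMPC: detectable stage costs and general terminal costs.
\emph{IEEE Trans. Autom. Control}, 68(10):6114--6129, 2023.

\bibitem{LS} M.~Lazar and V.~Spinu. Finite-step terminal ingredients for
stabilizing model predictive control. \emph{IFAC-PapersOnLine}, 48(23):9--15,
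2015.

\bibitem{Lorenzen} M.~Lorenzen, M.~A. M\"uller and F.~Allg\"ower. Stochastic
model predictive control without terminal constraints. \emph{Int. J. Robust
Nonlinear Control}, 29(15):4987--5001, 2019.

\bibitem{MM} H.~Michalska and D.~Q. Mayne. Robust receding horizon control of
constrained nonlinear systems. \emph{IEEE Trans. Autom. Control},
38(11):1623--1633, 1993.

\bibitem{PW} J.~Pannek and K.~Worthmann. Stability and performance guarantees for
MPC algorithms without terminal constraints. arXiv:1109.6153.

\bibitem{Perez} M.~Perez, I.~Sanchez, F.~Fele and D.~Limon. On the recursive
feasibility and stability of MPC without terminal constraints. arXiv:2611.23017,
2026.

\bibitem{Polver} M.~Polver, D.~Limon, F.~Previdi and A.~Ferramosca. Robust
contraction-based model predictive control for nonlinear systems.
arXiv:2502.02394, 2025.

\bibitem{Riedel} F.~Riedel. Optimal stopping with multiple priors.
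\emph{Econometrica}, 77(3):857--908, 2009.

\bibitem{RW} R.~T. Rockafellar and R.~J-B Wets. \emph{Variational Analysis}.
Springer, 1998.

\bibitem{Rusz} A.~Ruszczy\'nski. Risk-averse dynamic programming for Markov
decision processes. \emph{Math. Program.}, 125:235--261, 2010.

\bibitem{SP} M.~Schuurmans and P.~Patrinos. A general framework for
learning-based distributionally robust MPC of Markov jump systems. \emph{IEEE
Trans. Autom. Control}, 68(5):2950--2965, 2023.

\bibitem{SMR} P.~O.~M. Scokaert, D.~Q. Mayne and J.~B. Rawlings. Suboptimal model
predictive control (feasibility implies stability). \emph{IEEE Trans. Autom.
Control}, 44(3):648--654, 1999.

\bibitem{Singh} S.~Singh, Y.~Chow, A.~Majumdar and M.~Pavone. A framework for
time-consistent, risk-sensitive model predictive control: theory and algorithms.
\emph{IEEE Trans. Autom. Control}, 64(7):2905--2912, 2019.

\bibitem{SHBP} P.~Sopasakis, D.~Herceg, A.~Bemporad and P.~Patrinos. Risk-averse
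model predictive control. \emph{Automatica}, 100:281--288, 2019.

\end{thebibliography}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
By \eqref{eq:affine}, \eqref{eq:decrease} and monotonicity,
\[
\bar\rho_{k+1}\Bigl[\alpha\sum_{t\le k}\ell_t+L_{k+1}\Bigr]
\le\bar\rho_k\Bigl[\alpha\sum_{t<k}\ell_t+L_k\Bigr].
\]
Iterating, the left side is at most $L_0$. Since $L_{k+1}\ge0$, this gives
$\alpha\Jcl\le L_0$. Under the additional bounds,
$\ell_k\ge\sigma_k\ge L_k/\Gamma$, so
$\rho_{i_k}[L_{k+1};i_{k+1}]\le(1-\alpha/\Gamma)L_k$. Applying $\bar\rho_k$ and
iterating gives $\bar\rho_k[L_k]\le(1-\alpha/\Gamma)^kL_0$. The remaining claims
follow from $\sigma_k\le L_k$, $L_0\le\Gamma\sigma_0$ and
Assumption~\ref{as:standing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We use a relaxed DP induction, in the manner of~\cite{GR}. Put $\theta_1=\theta$
and $\theta_{k+1}=\theta_k(1-1/\gamma_{k+1})$. We claim that, for
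$1\le k\le N$,
\begin{equation}\label{eq:claim}
V_k<\infty\ \text{ and }\ (1-\theta_k)V_k\le V_{k-1}\ \text{ on }\dom V_{k-1}.
\end{equation}
For $k=1$ this is (i). Assume it for some $k<N$. Let $(x,i)\in\dom V_k$ and
$u\in(\Sop V_{k-1})(x,i)$. Write $\ell=\ell(x,u,i)$ and
$\rho[V^+]=\rho_i[V(f(x,u,i),j);j]$. All successor pairs lie in $\dom V_{k-1}$.
Hence $V_{k+1}(x,i)\le\ell+\rho[V_k^+]<\infty$, and
\begin{align*}
(1-\theta_k)V_{k+1}(x,i)&\le(1-\theta_k)\ell+\rho[V_{k-1}^+]\\
&=V_k(x,i)-\theta_k\ell .
\end{align*}
By (ii), $\ell\ge V_{k+1}(x,i)/\gamma_{k+1}$, which is trivial if
$\gamma_{k+1}=\infty$. Substituting this gives \eqref{eq:claim} for $k+1$.

Now let $(x,i)\in Z$ and $u=\kappa_N(x,i)$. By \eqref{eq:claim} and
$V_N(x,i)\le\Gamma\ell$,
\begin{align*}
(1-\theta_N)\rho[V_N^+]&\le\rho[V_{N-1}^+]=V_N(x,i)-\ell\\
&\le(1-\theta_N)V_N(x,i)-(1-\Gamma\theta_N)\ell .
\end{align*}
Divide by $1-\theta_N>0$ and apply Lemma~\ref{lem:lyap} with
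$L_k=V_N(x_k,i_k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $e_0,\dots,e_N$ be the standard basis of $\R^{N+1}$, with coordinates
$x^{(k)}$. Put $b_k=q^k$ for $k<N$ and $b_N=\gamma q^N$, so that
$\sum_{t=k}^Nb_t=\gamma b_k$ for $k<N$. Define $Ae_k=\sqrt{b_{k+1}/b_k}\,e_{k+1}$
for $k<N$, and $Ae_N=0$. The system is
\[
f(x,u)=Ax+u\,x^{(0)}(e_0-Ae_0),\qquad u\in\{0,1\},
\]
with $\ell=\sigma=\|x\|^2$ on the feasible set. The total cost of $u\equiv0$ is
\[
G(x)=\gamma\sum_{k<N}(x^{(k)})^2+(x^{(N)})^2 .
\]
We have $\sigma\le G\le\gamma\sigma$ and $\T G\le G$. Hence
$\T^kF\le G\le\gamma\sigma$ whenever $F\le G$, in particular for $F=\sigma$.

Start at $e_0$. After $u_0=0$, later inputs have no effect, and the
$N$-stage cost is
\[
C_0=\gamma(1-q^N)+F(\sqrt{b_N}\,e_N).
\]
The input $u_0=1$ leaves the state at $e_0$. Followed by zeros, it costs
\[
C_1=1+\gamma(1-q^{N-1})+F(\sqrt{b_{N-1}}\,e_{N-1}).
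\]
If $C_1\le C_0$, we may choose $\kappa_N(e_0)=1$, and $e_0$ is then an
equilibrium.

For (a), take $F=G-\theta\gamma(x^{(N-1)})^2$. Then $(1-\theta)G\le F\le G$,
which gives (i)--(iii), and $C_0-C_1=\theta\gamma q^{N-1}-1\ge0$.

For (b), note that $\gamma q\ge\gamma q^N\ge1$. Therefore
\[
C_0-C_1=q^{N-1}-1+\omega q^{N-1}(\gamma q-1)\ge\gamma q^N-1\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $J(\pi)<\infty$, all $\ell^\nu$ and $J^\nu$ are finite. We prove the
following claim by backward induction. If every path from $\nu$ to a leaf has at
least $m$ nodes in $X^f$, counting $\nu$, then
\begin{equation}\label{eq:ind}
(1-\beta^m)\,w^\nu\le J^\nu .
\end{equation}
This is trivial for $m=0$, so let $m\ge1$. If $\nu$ is a leaf, then $m=1$ and
$\nu$ lies in $X^f$, so $(1-\beta)w^\nu=\sigma^\nu=J^\nu$.

Let $\nu$ be any other node. Put $m'=m-1$ if $\nu$ lies in $X^f$, and $m'=m$
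otherwise. Every child of $\nu$ satisfies \eqref{eq:ind} with $m'$ in place of
$m$. By \eqref{eq:affine} and monotonicity,
\begin{align}
(1-\beta^{m'})\,s^\nu&\le(1-\beta^{m'})\ell^\nu+\rho_{i^\nu}[J^{\nu j};j]\notag\\
&=J^\nu-\beta^{m'}\ell^\nu .\label{eq:step}
\end{align}
If $\nu$ is not in $X^f$, this proves \eqref{eq:ind}, because $w^\nu\le s^\nu$.
If $\nu$ is in $X^f$, we also have
\[
(1-\beta)w^\nu\le(1-\beta)F^\nu=\sigma^\nu\le\ell^\nu .
\]
Multiply this by $\beta^{m-1}$, add it to \eqref{eq:step}, and use
$w^\nu\le s^\nu$. Since $(1-\beta^{m-1})+\beta^{m-1}(1-\beta)=1-\beta^m$, we
obtain \eqref{eq:ind}.

Part (a) is \eqref{eq:ind} at the root with $m=M+1$. For (b), use
\eqref{eq:step} at the root with $m'=M$, together with $\ell\ge\sigma$:
\begin{align*}
(1-\beta^M)\,s(\pi)&\le J(\pi)-\beta^M\sigma(x,i)\\
&\le(1+\dots+\beta^{M-1})\,\sigma(x,i)\\
&=(1-\beta^M)\,F(x,i).\qedhere
\end{align*}
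\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A suitable $\beta\in(0,1)$ exists by \eqref{eq:maincond}. On $X^f$,
Lemma~\ref{lem:key}(b) and \eqref{eq:UleS} give $U_N\le F$. Outside $X^f$ we have
$F=\infty$. Hence \eqref{eq:H} holds.

Suppose that $\ell$ confines the state to $X^f$. Then $\dom U_N=X^f$, this set is
UI, and $U_N\le\omega\sigma$ on it. As in the proof of
Proposition~\ref{prop:stop}, Lemma~\ref{lem:lyap} applies with $\alpha=1$ and
$\Gamma=\omega$. Since $1-1/\omega=\beta$, this gives the first bound in
\eqref{eq:bounds}.

For the second bound, take any causal policy with finite total risk $\Jcl'$ from
$(x_0,i_0)$. Its stage costs are finite, so it stays in $X^f$. Its first $N$
stages thus form a plan $\pi$ that returns $N$ times, and $J(\pi)\le\Jcl'$
because $\sigma_N\le\ell_N$. By \eqref{eq:H} and \eqref{eq:UleS},
$U_N\le\min\{F,s(\pi)\}$ at $(x_0,i_0)$. Lemma~\ref{lem:key}(a) now gives
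$(1-\beta^{N+1})U_N(x_0,i_0)\le\Jcl'$. Take the infimum over policies and use
$\Jcl\le U_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Assume (i). The policies have finite stage costs, so they stay in $X^f$. By
subadditivity, each of their truncations has
$J(\pi)\le\lambda\sigma_0/(1-r)$. Choose $\gamma>\max\{1,\lambda/(1-r)\}$ and
$N=M>\gamma-1$ to obtain (ii). Theorem~\ref{thm:main} shows that (ii) implies
(iii). Under (iii), $\dom U_N=X^f$, and Lemma~\ref{lem:lyap} applies to the
stopping controller with $L_k=U_N(x_k,i_k)$, $\alpha=1$ and $\Gamma=\omega$.
Since $\ell_k\le L_k$, this gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) The set $\Sop W_{N-1}$ at the current state is determined by the values of
$f$ allowed by lookahead $N$; ties are broken by a fixed rule. Choose $k\le N$
with $\beta_k=\beta$. An optimal plan for $\T^k(\sigma+\delta_{X^f})$ stays in
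$X^f$ and has $J(\pi)\le\gamma_k\sigma$. Apply Theorem~\ref{thm:main} with $M=k$
and $\gamma=\gamma_k$.

(b) We use an adversary argument of the kind common in online
computation~\cite{BE}. A shortcut to the origin is hidden just beyond the
lookahead, behind the input that the controller is least likely to choose.

\emph{Step 1: a family of systems.} Fix an integer $K\ge\max\{2,1/\varepsilon\}$;
in the single-mode case take $K=2$. The feasible inputs are $0,\dots,K-1$. Number
the finite words $v$ over this alphabet by distinct positive integers $m(v)$. Let
$z_v\in\R^2$ have polar angle $1/m(v)$ and squared norm $h_{|v|}$, where $|v|$ is
the length of $v$. Each of these angles is isolated from the others. We can
therefore choose radii $0<r_v\le\|z_v\|/2$ such that the closed balls $B_v$ with
center $z_v$ and radius $r_v$ lie in pairwise disjoint open sectors. In
particular, the ray through $z_v$ meets no ball other than $B_v$. Put
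\[
\chi_v(x)=\bigl[1-\|x-z_v\|/r_v\bigr]_+ .
\]
For a set $D$ of words define, independently of the mode,
\[
f_D(x,u)=\sum_{v\notin D}\chi_v(x)\sum_{a=0}^{K-1}\bigl[1-|u-a|\bigr]_+\,z_{va}.
\]
For feasible inputs $a$, we have $f_D(z_v,a)=z_{va}$ if $v\notin D$, and
$f_D(z_v,a)=0$ if $v\in D$.

Since $r_v\le\|z_v\|$, the triangle inequality gives
$\chi_v(x)\le\|x\|/\|z_v\|$. Also $h_{t+1}\le\beta h_t$, at most one $\chi_v(x)$
is nonzero, and the weights $[1-|u-a|]_+$ sum to at most one. Hence
\begin{equation}\label{eq:growth}
\|f_D(x,u)\|^2\le\beta\|x\|^2\quad\text{for all }x,u .
\end{equation}
So $f_D$ vanishes and is continuous at $x=0$. Since $h_t$ tends to $0$ or to
$\infty$, a compact set that avoids the origin meets only finitely many balls.
Thus $f_D$ is continuous everywhere.

\emph{Step 2: the choice of $D$.} Run the controller on $f_\emptyset$, from any
initial mode and from $x_0=z_v$ with $v$ the empty word. (If the controller is
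undefined on some of the resulting data, extend it arbitrarily.) Then
$x_t=z_{v_t}$, where $v_t=u_0\cdots u_{t-1}$ is a function of the mode path. For
each word $v$, let $a(v)$ be a letter $a$ that minimizes
$\Prob[v_{|v|+1}=va]$. Put
\[
D=\{\,v\,a(v)\,0^{N-1}:\ v\text{ a word}\,\},
\]
where $0^{N-1}$ denotes $N-1$ zeros.

\emph{Step 3: $f_D$ belongs to $\mathcal C$.} If $x$ lies in no ball, then
$f_D(x,u)=0$. If $x\in B_v$, apply the $N$ inputs $a(v),0,\dots,0$. Each
successive state is a nonnegative multiple of $z_{v'}$, where $v'$ is $v$
followed by the inputs applied so far. After $N$ steps $v'\in D$, so the next
state is zero. In both cases the origin is reached within $N+1$ steps. By
\eqref{eq:growth}, and with $k'=\min\{k,N\}$,
\[
(\T^k\sigma)(x,i)\le\sum_{t=0}^{k'}\beta^t\|x\|^2
\le\gamma_{k'}\|x\|^2\le\gamma_k\|x\|^2 ,
\]
where we used $\beta\le\beta_{k'}$. The same inputs give
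$V_\infty(x,i)\le\sum_{t=0}^N\beta^t\|x\|^2$.

\emph{Step 4: the controller misses the shortcuts.} Let $E_t$ be the event that,
in the run on $f_\emptyset$, $u_\tau\ne a(v_\tau)$ for all $\tau<t$. This event is
determined by $v_t$. For every word $v$ of length $t$,
\[
\Prob[v_{t+1}=v\,a(v)]\le\Prob[v_t=v]/K .
\]
Summing over the words that make up $E_t$ gives
$\Prob[E_{t+1}]\ge(1-1/K)\Prob[E_t]$, so $\Prob[E_t]\ge(1-\varepsilon)^t$. With a
single mode the run is deterministic. Then $v\,a(v)$ has probability zero for
every $v$, and $\Prob[E_t]=1$.

On $E_t$, no word of $D$ extends $v_\tau$ by at most $N-1$ letters, for any
$\tau\le t$. Indeed, suppose that $v\,a(v)\,0^{N-1}$ did. Comparing lengths gives
$|v|+1\le\tau$. Then $v\,a(v)$ is a prefix of $v_\tau$, which contradicts $E_t$.

Hence, on $E_t$, the maps $f_D$ and $f_\emptyset$ agree on everything that the
controller may use up to time $t$. By induction on $t$, the runs on $f_D$ and
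$f_\emptyset$ have the same states $x_0,\dots,x_t$ on $E_t$. In the run on $f_D$
we therefore have $\|x_t\|^2=h_t$ on $E_t$, and
$\E\|x_t\|^2\ge\Prob[E_t]\,h_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Put $L_k=s(\pi_k)$. By Lemma~\ref{lem:key}(b), the candidate of step~1 has
$s\le F$. Hence
\begin{equation}\label{eq:inX}
L_k\le\omega\sigma_k\quad\text{whenever }(x_k,i_k)\in X^f ,
\end{equation}
and in particular $L_0<\infty$.

Suppose that $L_k<\infty$. Then $\ell_k<\infty$, and $w^\nu<\infty$ at the child
$\nu$ of the root of $\pi_k$ that is reached next. If $w^\nu=F^\nu$, the new pair
lies in $X^f$, and step~1 provides a candidate with $s\le w^\nu$. Otherwise $\nu$
is not a leaf, and step~2 provides a candidate with $s=s^\nu=w^\nu$. In both
cases $L_{k+1}\le w^\nu$. By \eqref{eq:pass}, inequality \eqref{eq:decrease}
holds with $\alpha=1$. Lemma~\ref{lem:lyap} gives $\Jcl\le L_0\le\omega\sigma_0$.
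Note also that $L_k\ge\ell_k\ge\sigma_k$.

(a) Since $\ell_k<\infty$, every pair $(x_k,i_k)$ lies in $X^f$. By
\eqref{eq:inX}, Lemma~\ref{lem:lyap} applies with $\Gamma=\omega$, which gives the
first bound. The truncation of any policy with finite total risk is feasible for
\eqref{eq:ocp}, so $J(\pi_0)\le V_\infty(x_0,i_0)$. Since $L_0\le F(x_0,i_0)$,
Lemma~\ref{lem:key}(a) gives $(1-\beta^{N+1})L_0\le J(\pi_0)$, and the second
bound follows.

(b) Let $p>0$ be the smallest of the numbers $\max_{\mu\in\A_i}\mu_j$ over
$i\in\NN$ and $j\in\cov(i)$. By \eqref{eq:decrease}, $L_{k+1}\le L_k/p$ along
every admissible path. Outside $X^f$ only step~2 provides a candidate, and it
shortens the plan by one stage. The state therefore spends fewer than $N$
consecutive steps outside $X^f$. Together with \eqref{eq:inX}, this gives
$L_k\le p^{-N}\omega\max_{X^f}\sigma$ for all $k$. Outside $X^f$ we have
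$\sigma_k\ge c\epsilon^2$, where $\epsilon$ is the radius of the ball. Combining
these bounds with \eqref{eq:inX}, we get $L_k\le\Gamma\sigma_k$ for a constant
$\Gamma$ that does not depend on $(x_0,i_0)$. Lemma~\ref{lem:lyap} completes the
proof.
\end{proof}

\end{document}
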